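\documentclass[aps,prd,nofootinbib,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\ev}{\bm e}
\newcommand{\nv}{\bm n}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Shock Waves and the Diffuse Supernova Neutrino Background:\\
A Sharp Ceiling and a Closed Formula at the Measured Mixing Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study shock wave effects on the diffuse supernova neutrino background analytically, in three flavors and at the measured mixing angles. Let $Q$ be the largest fraction of the emission during which a given density lies inside a front, counted with multiplicity. We prove that the time-averaged crossing probability is at most $1.05\,Q$, up to an explicit adiabatic remainder from the smooth parts of the profile. This holds for any number, width and relative phase of the fronts. The constant cannot be lowered below $0.978$, and the full nonlinear bound is optimal for $\Delta m^2_{21}\to0$. For self-similar explosions we derive a formula for the relic fluxes with no fitted parameters and with a bound on the phase effects. We also obtain a minimum compression that shocks need in order to hide collective effects.
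\end{abstract}

\maketitle

\section{Introduction}
\noindent
The density profile of a core-collapse supernova changes while the neutrinos are being emitted. A shock that reaches the high-density (H) resonance makes the flavor evolution non-adiabatic \cite{Schirato,Fogli03}. Reverse shocks and contact discontinuities add further crossings \cite{Tomas}, whose amplitudes interfere and produce phase effects \cite{Kneller06,Dasgupta}.

The diffuse supernova neutrino background (DSNB) sums this evolution over emission time, redshift and progenitors. Super-Kamiokande has now reported a $2.6\sigma$ indication of its $\bar\nu_e$ component \cite{SK}. Its interpretation requires some control of the shock effects in a whole population of explosions.

Existing assessments disagree. Ando and Sato found the effect negligible \cite{Ando}. Galais, Kneller, Volpe and Gava \cite{Galais} obtained rate changes of $10$--$20\%$ and a loss of sensitivity to collective oscillations, and they summarized their calculation in a fitted model. They used one spherical explosion and $\sin^22\theta_{13}=4\times10^{-4}$, about $200$ times below the value measured since. Lunardini and Tamborra \cite{LT} neglected shocks in iron-core stars because of their late arrival, and current predictions commonly assume adiabatic propagation, e.g.\ \cite{Bharadwaj,Interp}. Recently de Lima and Bailer \cite{deLima} showed that restoring sharp fronts in three-dimensional models raises the crossing probability by $0.44$--$0.76$ at selected times and energies. They also found that the affected energies vary widely between progenitors. To our knowledge, no nontrivial bound on the time-integrated effect is available for a general explosion.

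Here we derive such a bound, show that it is sharp, and replace the fitted model of Ref.~\cite{Galais} by a formula with controlled errors. Several ingredients are known. The sudden approximation at a shock, the band of affected energies and the incoherent product of crossing probabilities appear in Ref.~\cite{Fogli03}; see also \cite{Tomas,deLima}. Bounds on non-adiabatic transitions by the path length of an eigenstate come from the literature on quantum speed limits \cite{Suzuki,Hatomura}. The first-order adiabatic estimate is standard \cite{Kato,Jansen}. Our contributions are the time-integrated ceiling, its optimality and three-flavor constants, and the control of phase effects in the DSNB integrals. No simulation is used.

Section II sets up the neutrino evolution. Section III gives the ceiling and the closed formula, and then examines their robustness. We conclude in Section IV.

\section{Theoretical framework}
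\noindent
The relic $\nu_e$ or $\bar\nu_e$ flux is
\begin{equation}
F(E_0)=\int dz\left|\frac{dt}{dz}\right|(1+z)R_{SN}(z)
\left.\frac{dN}{dE}\right|_{E=(1+z)E_0},
\end{equation}
where $R_{SN}$ is the supernova rate. Any flux or event rate therefore has the form
\begin{equation}\label{obs}
O=\int dE\,K(E)\frac{dN}{dE},\qquad K\ge0 .
\end{equation}
Averages over progenitors and directions are linear, so we treat one ray of one star.

Let $\Phi_e(E,t)$ and $\Phi_x(E,t)$ be the spectra just outside the region of collective oscillations, at time $t$ after bounce. They are arbitrary, but we assume an incoherent mixture with equal $\mu$ and $\tau$ fluxes. As usual \cite{Dighe}, the electron flux occupies the matter eigenstate that tends to the electron flavor at high density. Then
\begin{equation}\label{spec}
\frac{dN}{dE}=\int dt\,[\Phi_x+p\,D],\qquad D=\Phi_e-\Phi_x ,
\end{equation}
with $p(E,t)$ the survival probability. We freeze the profile during the passage of a neutrino and neglect the $\mu\tau$ potential.

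Put $w_i=|U_{ei}|^2$ and $\ev=(\sqrt{w_1},\sqrt{w_2},\sqrt{w_3})$. Let $a$ label the heaviest mass state for neutrinos and the lightest for antineutrinos. After rephasing the mass states, both cases are described by
\begin{equation}\label{ham}
i\frac{d\psi}{dr}=H\psi,\qquad H=V(r)\,\ev\ev^{T}-kG .
\end{equation}
Here $V=\sqrt2G_FN_e$, $k=\Delta m^2/2E$ with $\Delta m^2$ the largest splitting, and $G$ is diagonal with entries $g_i=|m_i^2-m_a^2|/\Delta m^2$. For antineutrinos we have reversed the sign of a real Hamiltonian, which only conjugates the amplitudes. We take $w_i=(0.678,0.300,0.022)$, $\Delta m^2=2.5\times10^{-3}\,{\rm eV}^2$ and $\Delta m_{21}^2/\Delta m^2=0.03$, rounded from Ref.~\cite{NuFit}.

The neutrino starts in the top eigenvector $\nv$ of $H$, whose eigenvalue we write as $k\delta$. It depends only on $u=\ln(V/k)$:
\begin{equation}\label{vec}
n_i\propto\frac{\sqrt{w_i}}{\delta+g_i},\qquad
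e^{-u}=\sum_i\frac{w_i}{\delta+g_i},\quad\delta>0 .
\end{equation}
At the stellar surface $p=\sum_iw_i|\psi_i|^2$, and adiabatic propagation gives $p=w_a$. In terms of the crossing probability $P=1-|\psi_a|^2$,
\begin{equation}\label{pP}
|p-w_a|\le\Delta_aP,\qquad\Delta_a=\max_i|w_i-w_a| .
\end{equation}

We shall need the speed and the total length of the curve $\nv(u)$,
\begin{equation}
\sigma(u)=\left|\frac{d\nv}{du}\right|,\qquad
\ell=\int_{-\infty}^{\infty}\sigma(u)\,du .
\end{equation}
Write $(n_a,n_b,n_c)=(\cos\beta,\sin\beta\cos\varphi,\sin\beta\sin\varphi)$. By Eq.~(\ref{vec}), $\beta$ increases with $\delta$ from $0$ to $\beta_0=\arccos\sqrt{w_a}$. Moreover
\[
\tan\varphi=\sqrt{\frac{w_c}{w_b}}\;\frac{\delta+g_b}{\delta+g_c}
\]
is monotonic, with total change $\Delta\varphi$ in $\varphi$. Hence
\begin{equation}\label{len}
\ell\le\beta_0+\Delta\varphi\,\sin\beta_0 .
\end{equation}
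For $a=3$ we use $|d\varphi|\le\frac12|d\ln\tan\varphi|$, which gives $\Delta\varphi\le\frac12|\ln0.97|$. For $a=1,2$ we choose $c=3$, and then $\Delta\varphi\le\arctan\sqrt{w_3/w_b}$. The results are listed in Table~\ref{tab1}. We call the two channels with $a=3$ resonant.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|}
\hline
Channel & $a$ & $\Delta_a$ & $\ell\le$ & $c_*\ell\le$\\ \hline
$\nu_e$ (NH), $\bar\nu_e$ (IH) & 3 & 0.656 & 1.44 & 1.05\\
$\bar\nu_e$ (NH) & 1 & 0.656 & 0.76 & 0.56\\
$\nu_e$ (IH) & 2 & 0.378 & 1.15 & 0.84\\ \hline
\end{tabular}
\caption{Three-flavor constants for the normal (NH) and inverted (IH) hierarchy. The number $c_*$ is defined below Eq.~(\ref{psi}).}
\label{tab1}
\end{table}

Now cut the ray into finitely many intervals of two kinds. On a \emph{front}, $V$ is monotonic and the width is arbitrary, zero included. On a \emph{smooth stretch}, $V$ is twice continuously differentiable. What follows holds for every such division. For an interval $I$ with evolution operator $S_I$, define
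\[
\eta_I=\arccos|\nv_{\rm out}^TS_I\nv_{\rm in}| .
\]
The angle $\arccos|\phi^\dagger\psi|$ is a unitarily invariant distance between states. The triangle inequality therefore gives
\begin{equation}\label{tri}
\arcsin\sqrt P\le\sum_I\eta_I .
\end{equation}

For a front that covers $u_1\le u\le u_2$ we have
\begin{equation}\label{front}
\eta_I\le\int_{u_1}^{u_2}\sigma(u)\,du .
\end{equation}
To see this, approximate $V$ by a monotonic step function $\tilde V$ with the same end values. Each constant piece changes $\nv$ only by a phase. Each step contributes the angle between two points of the curve $\nv(u)$, which is at most the arc between them. The arcs add up to the right-hand side. Since $\|S_I-\tilde S_I\|\le\int|V-\tilde V|\,dr$, the inequality passes to the limit.

On a smooth stretch $[r_1,r_2]$, let $\lambda$ be the eigenvalue of $\nv$. Let $\mathcal R$ be the inverse of $H-\lambda$ on the plane orthogonal to $\nv$, and put $\bm\chi=\mathcal R\nv'$, where a prime denotes $d/dr$. The vector $\phi=e^{-i\int\lambda\,dr}(\nv+i\bm\chi)$ satisfies $i\phi'-H\phi=-e^{-i\int\lambda\,dr}\bm\chi'$. Integrating this equation gives
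\begin{align}
\sin\eta_I&\le\big\|S_I\nv_{\rm in}-e^{-i\int\lambda\,dr}\nv_{\rm out}\big\|\nonumber\\
&\le|\bm\chi(r_1)|+|\bm\chi(r_2)|+\int_{r_1}^{r_2}|\bm\chi'|\,dr .\label{adia}
\end{align}
The same estimate applies to the other two eigenvectors.

Let $x$ be the sum of the arcs (\ref{front}) over all fronts. Let $\epsilon$ be the sum of $\sin\eta_I$ over all smooth stretches. The function $\sin\min(x,\pi/2)$ is nondecreasing and subadditive, so Eq.~(\ref{tri}) yields
\begin{equation}\label{point}
\sqrt P\le\sqrt{P_0}+\epsilon,\qquad P_0=\sin^2\min(x,\pi/2).
\end{equation}
No phase has been averaged in this inequality.

\section{Results}
\subsection{A ceiling on the DSNB fluxes and rates}
\noindent
Fix the emitted energy $E$. We denote by $\av{\cdot}$ the time average with weight
\[
W(t)=\frac{|D(E,t)|}{\int|D(E,t')|\,dt'} .
\]
Periods in which the flavors have equal spectra carry no weight. Let $m(v,t)$ be the number of fronts whose range of $\ln V$ contains $v$, and define the \emph{occupancy}
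\begin{equation}
Q=\sup_v\,\av{m(v,t)} .
\end{equation}
It can be read from a hydrodynamical model without solving for the flavor evolution. We also need
\begin{equation}\label{psi}
\Psi(x)=\begin{cases}
c_*x,&0\le x\le x_*,\\
\sin^2x,&x_*\le x\le\pi/2,\\
1,&x\ge\pi/2,
\end{cases}
\end{equation}
where $c_*=\max_x(\sin^2x/x)\simeq0.7246$ is attained at $x_*\simeq1.1656$.

Our main result is that, for any history of the density profile,
\begin{equation}\label{main}
\av{P_0}\le\Psi(\ell Q)\le1.05\,Q ,
\end{equation}
and the spectrum differs from the adiabatic one by
\begin{equation}\label{main2}
\left|\delta\frac{dN}{dE}\right|\le
\Delta_a\Big[\av{P_0}^{1/2}+\av{\epsilon^2}^{1/2}\Big]^2\int|D|\,dt .
\end{equation}
Integration against $K$ then bounds the shift of every relic flux and event rate.

To prove this, write the sum of arcs as
\begin{equation}\label{conv}
x(t)=\int dv\,\sigma(v-\ln k)\,m(v,t).
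\end{equation}
Averaging over time gives $\av x\le\ell Q$. The function $\Psi$ is concave and nondecreasing, and it lies above $\sin^2\min(x,\pi/2)$. By Jensen's inequality,
\[
\av{P_0}\le\av{\Psi(x)}\le\Psi(\av x)\le\Psi(\ell Q).
\]
Since $\Psi(x)\le c_*x$, Table~\ref{tab1} gives Eq.~(\ref{main}). Equation~(\ref{main2}) follows from Eqs.~(\ref{spec}), (\ref{pP}) and (\ref{point}) by Minkowski's inequality.

The usual small-angle picture sets $P=1$ while the resonance lies inside a jump and $P=0$ otherwise. At the measured $\theta_{13}$ that picture misses the tails of the resonance and the interference between fronts. Equation~(\ref{main}) shows that these cannot lift the average more than $5\%$ above the occupancy.

The bound is sharp. With the true masses, a single discontinuity from very high to very low density has $Q=1$ and $P\to1-w_3$. No constant below $0.978$ is therefore possible in the resonant channels.

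For $\Delta m_{21}^2\to0$, the function $\Psi(\ell Q)$ is optimal at every $Q$ and fixed $E$. In this limit the evolution has two levels, $\nv(u)$ lies on a great circle, and $\ell=\pi/2-\theta_{13}$. Choose $q<\pi/(2\ell)$ and take discontinuities that cover
\[
(j+y)h\le u\le(j+y+q)h,\qquad j=-M,\dots,M .
\]
Let the offset $y(t)$ be uniformly distributed on $[0,1)$ under the weight $W$. The occupancy is then at most $q$. As $h\to0$ and $Mh\to\infty$, Riemann sums give $x(t)\to q\ell$ uniformly in time.

Join the jumps by stretches so long that $\epsilon\to0$ in Eq.~(\ref{adia}). Before each jump, insert a plateau of constant density. If the state makes an angle $A$ with $\nv$ and the jump has arc $A'$, the new overlap has modulus
\[
|\cos A\cos A'+e^{i\phi}\sin A\sin A'| .
\]
The length of the plateau can be chosen so that $\phi=\pi$. The angles then add, and $\av P\to\sin^2(q\ell)$. This covers $\ell Q\ge x_*$, by letting $q$ approach $\min(Q,\pi/2\ell)$. For smaller $Q$, take $q=x_*/\ell$ and switch the construction on during a fraction $Q/q$ of the emission. This gives $\av P\to c_*\ell Q$.

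Let us specialize to an expanding explosion. Suppose that, during its lifetime, front $j$ stays within $v_j(t)\le\ln V\le v_j(t)+\ln\xi_j$, where
\begin{equation}\label{sweep}
\frac{dv_j}{d\ln t}\le-\alpha<0,\qquad L=\sum_j\ln\xi_j .
\end{equation}
Here $\xi_j$ bounds the compression and $\alpha$ is the sweep rate. A given density spends at most a logarithmic time $\ln\xi_j/\alpha$ in front $j$. Equation~(\ref{conv}) and $P_0\le c_*x$ then give
\begin{equation}\label{dwell}
\int x\,d\ln t\le\frac{\ell L}{\alpha},\qquad
\int P_0\,d\ln t\le\Lambda\equiv\frac{c_*\ell L}{\alpha}.
\end{equation}
Since $0\le P_0\le1$, the average $\av{P_0}$ is largest when $P_0=1$ on a set of logarithmic measure $\Lambda$ where $tW$ is greatest.

For the light curve of Ref.~\cite{Galais}, $W=e^{-t/\tau}/\tau$, this set is an interval $[t_1,e^\Lambda t_1]$. Its weight is greatest at $t_1/\tau=\Lambda/(e^\Lambda-1)$, so
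\begin{equation}\label{window}
\av{P_0}\le f(\Lambda)=(1-e^{-\Lambda})
\exp\left(-\frac{\Lambda}{e^\Lambda-1}\right).
\end{equation}
This holds for every energy, cooling time and shock arrival time.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|}
\hline
Fronts & $\alpha=1.3$ & $\alpha=2$ & $\alpha=3$\\ \hline
one, $\xi=5$ & 0.45 & 0.31 & 0.21\\
one, $\xi=7$ & 0.53 & 0.37 & 0.25\\
two, $\xi=7$ each & 0.84 & 0.65 & 0.47\\ \hline
\end{tabular}
\caption{The ceiling $f$ of Eq.~(\ref{window}) in the resonant channels, with $c_*\ell=1.05$, rounded upward.}
\label{tab2}
\end{table}

Table~\ref{tab2} gives some values. The compression of a shock with adiabatic index $4/3$ is at most $7$. A front of constant speed in an $r^{-3}$ envelope has $\alpha=3$. The band edges at $1.7$ and $8.7$~s in Table~5 of Ref.~\cite{deLima} correspond to $\xi\simeq5$ and to mean sweep rates between $1.3$ and $2.0$.

For a comparison of rates we take the spectra of Ref.~\cite{Galais}. In the $19.3$--$30$~MeV window, its Table~II gives $0.080$ events/kton/year for a pure $\bar\nu_x$ spectrum and $0.059$ for $p=0.706$. Treating $D$ as having one sign there, $\int dE\,dt\,K|D|$ is about $0.38$ of the adiabatic IH rate. Neglecting $\epsilon$, we obtain
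\begin{equation}
|\delta O|/O\lesssim0.25\,f .
\end{equation}
A forward shock with $\alpha\ge2$ thus changes this $\bar\nu_e$ rate by at most about $9\%$. With a reverse shock that obeys the same conditions, the limit is about $16\%$. Both numbers scale with the flavor contrast of the emission model.

\subsection{A closed formula to account for shock wave effects}
\noindent
We now calculate the effect for a self-similar explosion,
\begin{equation}
V(r,t)=\hat t^{\,-\alpha}\,\mathcal V(r/\hat t^{\,\mu}),\qquad
\hat t=t/t_0,\quad\mu\ne\alpha .
\end{equation}
The function $\mathcal V$ has $J$ discontinuities, and the rest of the ray consists of smooth stretches. In the variable $y=r/\hat t^{\,\mu}$, Eq.~(\ref{ham}) becomes
\begin{equation}\label{scaled}
i\frac{d\psi}{dy}=s\,[\mathcal V(y)\,\ev\ev^T-\kappa G]\,\psi ,
\end{equation}
with $s=\hat t^{\,\mu-\alpha}$ and $\kappa=k\hat t^{\,\alpha}$. The eigenvalues $\lambda_i$ and eigenvectors $\nv_i$ of the bracket are independent of $s$. Each is labeled by its vacuum limit.

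Let the superscripts $-$ and $+$ denote the inner and outer side of jump $j$. The two brackets differ by $(\mathcal V^+-\mathcal V^-)\ev\ev^T$. Taking the matrix element of this difference gives the overlaps
\begin{equation}
C^{(j)}_{im}=\nv_i^+\!\cdot\nv_m^-=
\frac{(\mathcal V^+-\mathcal V^-)(\ev\cdot\nv_i^+)(\ev\cdot\nv_m^-)}
{\lambda_i^+-\lambda_m^-}.
\end{equation}
Define
\begin{equation}\label{pbar}
(T_j)_{im}=\big(C^{(j)}_{im}\big)^2,\qquad
\bar p(\kappa)=\sum_iw_i\,(T_J\cdots T_1)_{ia}.
\end{equation}
Every DSNB observable is then given by
\begin{equation}\label{formula}
O=\int dE\,dt\,K\big[\Phi_x+\bar p(k\hat t^{\,\alpha})D\big]
+R_{\rm ad}+R_{\rm int},
\end{equation}
with remainders that we now bound. The leading term involves only the densities on the two sides of each jump.

First replace each $S_I$ on a smooth stretch by adiabatic transport. Let $\epsilon_{I,m}$ be the last expression in Eq.~(\ref{adia}) for eigenvector $m$. The total evolution operator changes in norm by at most $\epsilon_3=\sum_I(\sum_m\epsilon_{I,m}^2)^{1/2}$. As $p$ is the expectation value of a matrix with spectrum in $[w_3,w_1]$,
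\begin{equation}
|R_{\rm ad}|\le(w_1-w_3)\int dE\,dt\,K|D|\,\epsilon_3 .
\end{equation}

The remaining amplitude is a sum over sequences of levels $\gamma=(m_0=a,m_1,\dots,m_J)$. Up to a phase fixed by $m_J$, each sequence contributes $B_\gamma e^{-is\omega_\gamma}$, where
\[
B_\gamma=\prod_{j=1}^JC^{(j)}_{m_jm_{j-1}},\qquad
\omega_\gamma=\sum_{j=1}^{J-1}\int_{y_j}^{y_{j+1}}\lambda_{m_j}\,dy ,
\]
and $y_j$ is the position of jump $j$. Both quantities depend only on $\kappa$. The diagonal terms of the squared amplitudes sum to $\bar p$.

In the interference terms we change variables from $(E,t)$ to $(\ln\kappa,s)$. The weight $KD\,dE\,dt$ becomes $\Omega\,d\ln\kappa\,ds$, with
\[
\Omega=\frac{KDEt}{|\alpha-\mu|\,s}.
\]
At fixed $\kappa$, each interference term is exactly a Fourier integral over $s$. Assume that $\Omega$ is integrable and has finite total variation ${\rm Var}\,\Omega$ in $s$, including jumps at the ends of its support. One integration by parts gives
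\begin{align}
|R_{\rm int}|\le w_1\int d\ln\kappa&\sum_{\gamma\ne\gamma'}|B_\gamma B_{\gamma'}|\nonumber\\
&\times\min\left\{\int|\Omega|\,ds,\;
\frac{{\rm Var}\,\Omega}{|\omega_\gamma-\omega_{\gamma'}|}\right\}.\label{rint}
\end{align}
The sum runs over ordered pairs that end in the same level.

For $J=1$ there is no interference term, and self-similarity is not needed. For $J=2$, each phase difference is the integral of an eigenvalue gap and never vanishes. Three sequences end in each level and $\sum_\gamma B_\gamma^2=1$, so $\sum_{\gamma\ne\gamma'}|B_\gamma B_{\gamma'}|\le2$. The remainder is therefore suppressed by the inverse of the phase accumulated between the fronts. At the H resonance this phase is about $10^3$ for $E=20$~MeV and a separation of $10^4$~km.

For $J\ge3$, the difference $\omega_\gamma-\omega_{\gamma'}$ is analytic in $\kappa>0$. At large $\kappa$ it equals
\[
-\kappa\sum_j(g_{m_j}-g_{m'_j})(y_{j+1}-y_j)+O(1).
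\]
Unless one of these finitely many sums vanishes, all its zeros are isolated. Enlarging the radial scale of the profile multiplies all $\omega_\gamma$ by a common factor and leaves $B_\gamma$ and $\Omega$ unchanged. By dominated convergence, the bound (\ref{rint}) then tends to zero. Interference can survive in exceptional profiles, for instance with two identical stretches, but the ceiling (\ref{main}) still applies to them.

As an example, take one jump in a resonant channel and neglect $\Delta m_{21}^2$. Put $b=\frac12\ln\xi$ and $e^u=\sqrt{V^+V^-}/k$. The sudden formula of Ref.~\cite{Fogli03} can then be written as
\begin{equation}
P=\frac12\left[1-\frac{X}{\sqrt{X^2+\sin^22\theta_{13}\sinh^2b}}\right],
\end{equation}
where $X=\cosh u-\cos2\theta_{13}\cosh b$. For $\xi=7$ it peaks at $0.90$ and exceeds $1/2$ over an interval of length $1.82$ in $u$. The ceiling allows an area of $1.05\ln7=2.04$. An ordinary strong shock therefore comes fairly close to it.

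Equation~(\ref{formula}) also limits the spectral distortion. If $D$ is a fixed spectrum times $e^{-t/\tau}$, then $\av{\bar p}=\int tW\,\bar p\,d\ln t$. Here $\bar p$ depends only on $\alpha\ln t-\ln E$, so a derivative in $\ln E$ can be moved onto $tW$. This function rises from $0$ to $1/e$ and falls back to $0$. Hence, for any $J$,
\begin{equation}
\left|\frac{d\av{\bar p}}{d\ln E}\right|\le\frac{w_1-w_3}{e\,\alpha}<\frac{0.25}{\alpha}.
\end{equation}

We can now revisit the loss of sensitivity to collective effects. Suppose that they preserve the $\mu\tau$ symmetry and $\bar\Phi=(\Phi_e+2\Phi_x)/3$. Suppose also that they multiply the original difference $D^0$ by a time-independent factor $\zeta(E)$, and that $D^0$ has one sign in time. Equation~(\ref{spec}) becomes
\begin{equation}
\frac{dN}{dE}=\int\bar\Phi\,dt+\zeta\left(\av p-\frac13\right)\int D^0dt .
\end{equation}
The dependence on $\zeta$ disappears only if $\av p=1/3$. In the resonant channels this requires
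\[
\av P\ge\frac{1/3-w_3}{w_1-w_3}>0.474 .
\]
Since $f(\ln4)<0.473$, an exponential light curve with negligible $\epsilon$ needs $\Lambda>\ln4$, that is,
\begin{equation}\label{need}
\prod_j\xi_j>e^{1.32\,\alpha}.
\end{equation}
The right-hand side is about $14$ for $\alpha=2$ and $52$ for $\alpha=3$. For $\alpha\ge1.5$, no single shock with $\xi\le7$ can produce the cancellation, whatever its timing.

The fitted model of Ref.~\cite{Galais} does reach $\av p\simeq1/3$. At $20$~MeV its transition times are $1.64$, $2.15$ and $5.45$~s. With $\tau=3.5$~s, its four intervals have weights $0.37$, $0.08$, $0.33$ and $0.21$. The tabulated probabilities without self-interactions are $0.16$, $0.64$, $0.35$ and $0.48$, and their average is $0.33$.

Half of this average comes from the pre-shock and post-shock intervals. The small $\theta_{13}$, chosen there to compensate for numerically softened shocks, also makes the smooth resonances partly non-adiabatic. At the measured angle their Landau--Zener exponents are over $200$ times larger. This estimate indicates that the fitted probabilities should not be carried over to the measured $\theta_{13}$.

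\subsection{Robustness of the results}
\noindent
The ceiling does not depend on the widths of the fronts, so it covers both physical and numerically broadened shocks. It also survives any loss of coherence between fronts that acts as random phases on the matter eigenstates. Such phases do not change the angle between $\psi$ and $\nv$, and Eq.~(\ref{tri}) holds for each realization.

The size of $\epsilon$ can be estimated from Eq.~(\ref{adia}). Consider a smooth H resonance with density scale height $h$. In the two-level limit, $|\bm\chi|$ rises to about $1/(2\gamma_H)$ and falls again, where $\gamma_H=kh\sin^22\theta_{13}/\cos2\theta_{13}$. For $E=20$~MeV and $h=10^4$~km we find $\gamma_H\simeq285$, so each crossing contributes $\epsilon\sim0.004$. In a steep wind the remainder is larger and should be retained.

Let us turn to turbulence \cite{Fogli06,Friedland}. A turbulent region can be cut into monotonic pieces that are all counted as fronts. The total variation $L$ of $\ln V$ is then large, and Eq.~(\ref{dwell}) becomes weak. In the resonant channels we can improve it by bounding the tails of $\sigma$.

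Set $k=1$ and $g_0=0.97$, and let $\Gamma$ be the gap below the top eigenvalue. From $d\nv/du=-V(\ev\cdot\nv)\mathcal R\ev$ we have
\[
\sigma\le\frac{V}{\Gamma}\,(\ev\cdot\nv)\sqrt{1-(\ev\cdot\nv)^2}.
\]

For $V>1$, the top eigenvalue is at least $\ev^TH\ev\ge V-1$. The other two are at most $0$ by interlacing, so $\Gamma\ge V-1$. The vector $(H-\ev^TH\ev)\ev$ has norm $[\sum_{i<j}w_iw_j(g_i-g_j)^2]^{1/2}<0.15$. Its part orthogonal to $\nv$ has norm at least $(V-1)\sqrt{1-(\ev\cdot\nv)^2}$. Thus $\sigma\le0.15\,V/(V-1)^2$.

For $V<g_0$, the second eigenvalue is at most $V-g_0$, so $\Gamma\ge g_0-V$. Equation~(\ref{vec}) gives $1/V\le w_3/\delta+1/g_0$ and $\ev\cdot\nv\le\delta/(V\sqrt{w_3})$. Together these imply $\ev\cdot\nv\le\sqrt{w_3}\,g_0/(g_0-V)$. Thus $\sigma\le0.15\,Vg_0/(g_0-V)^2$.

The two cases combine into
\begin{equation}\label{tail}
\sigma(u)\le\frac{0.0375}{\sinh^2(d/2)},
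\end{equation}
where $d$ is the distance of $u$ from $[\ln g_0,0]$.

Suppose that all fronts lie in a band of width $B$ in $\ln V$, at distance $d$ from that interval. Then $x\le0.0375\,L/\sinh^2(d/2)$. For example, a region with $L\le20$ and $V\ge30k$ gives $P_0<0.012$. This protects the early emission.

Now let the band descend with sweep rate at least $\alpha$, and define $d_0$ by $\sinh^2(d_0/2)=0.0375\,L$. For $d>d_0$ we have $P_0\le x^2\le e^{-2(d-d_0)}$, and elsewhere we use $P_0\le1$. Integrating over the position of the band gives
\begin{equation}\label{turb}
\int P_0\,d\ln t\le\frac{B+1.04+4\,{\rm arsinh}\sqrt{0.0375\,L}}{\alpha}.
\end{equation}
The right-hand side may replace $\Lambda$ in Eq.~(\ref{window}), and it grows only logarithmically with $L$. It allows for fully constructive interference, so we do not expect it to be tight for developed turbulence.

Finally, consider $\bar\nu_e$ in the normal hierarchy, for which Ref.~\cite{Galais} found no shock effect. A discontinuity has $(T_j)_{11}<1$, so the effect does not vanish, but it is more tightly bounded. With $z_i=1/(\delta+g_i)$, Eq.~(\ref{vec}) gives
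\[
\frac{dn_i}{d\delta}=-n_i\Big(z_i-\sum_jn_j^2z_j\Big),\qquad
\frac{du}{d\delta}=\frac{Z}{\sum_iw_iz_i},
\]
where $Z=\sum_iw_iz_i^2$. It follows that
\begin{equation}
\sigma=\frac{\sum_iw_iz_i}{Z^2}
\Big[\sum_{i<j}w_iw_jz_i^2z_j^2(z_i-z_j)^2\Big]^{1/2}.
\end{equation}
This expression is homogeneous of degree zero, so we may rescale to $z_1=1$ and $0<z_i\le1$. Then $z_iz_j|z_i-z_j|\le1/4$, $\sum_iw_iz_i\le\sqrt Z$ and $Z\ge w_1$. Hence
\[
\sigma\le\frac{(\sum_{i<j}w_iw_j)^{1/2}}{4\,w_1^{3/2}}<0.213 .
\]
Under the conditions (\ref{sweep}) we obtain $P_0\le x^2\le0.213\,Lx$. For an exponential light curve $tW\le1/e$, and Eq.~(\ref{dwell}) with $\ell\le0.76$ gives
\begin{equation}
\av{P_0}\le0.06\,L^2/\alpha .
\end{equation}
For one shock with $\xi\le7$ and $\alpha\ge2$, the mean survival probability in this channel moves by less than $0.075$, apart from the adiabatic remainder.

\section{Conclusions}
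\noindent
We have bounded the effect of shock waves on the DSNB for general explosion histories, in three flavors and at the measured mixing angles. Up to an explicit adiabatic remainder, the time-averaged crossing probability is at most $1.05$ times the occupancy of the fronts. The constant is within $8\%$ of the best possible one in the resonant channels, and the nonlinear bound is optimal when the solar splitting is neglected. For self-similar explosions, Eq.~(\ref{formula}) gives the fluxes and rates directly from the density jumps. With exponential cooling, shocks can hide collective effects only if their compressions satisfy Eq.~(\ref{need}).

These results assume equal $\mu$ and $\tau$ fluxes. The turbulence bound is loose, and the ceiling alone does not exclude rate changes of $10$--$20\%$ when there are several strong fronts and a large flavor contrast. We have not evaluated the population average for a set of modern explosion models. Bounding it requires their density histories and emission spectra, but no numerical flavor evolution.

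\begin{thebibliography}{99}
\bibitem{Schirato} R.~C.~Schirato and G.~M.~Fuller, arXiv:astro-ph/0205390.
\bibitem{Fogli03} G.~L.~Fogli, E.~Lisi, A.~Mirizzi and D.~Montanino, Phys.\ Rev.\ D {\bf 68}, 033005 (2003).
\bibitem{Tomas} R.~Tom\`as {\it et al.}, JCAP {\bf 0409}, 015 (2004).
\bibitem{Kneller06} J.~P.~Kneller and G.~C.~McLaughlin, Phys.\ Rev.\ D {\bf 73}, 056003 (2006).
\bibitem{Dasgupta} B.~Dasgupta and A.~Dighe, Phys.\ Rev.\ D {\bf 75}, 093002 (2007).
\bibitem{SK} K.~Abe {\it et al.} [Super-Kamiokande Collaboration], arXiv:2610.35619.
\bibitem{Ando} S.~Ando and K.~Sato, Phys.\ Lett.\ B {\bf 559}, 113 (2003).
\bibitem{Galais} S.~Galais, J.~Kneller, C.~Volpe and J.~Gava, Phys.\ Rev.\ D {\bf 81}, 053002 (2010) [arXiv:0906.5294].
\bibitem{LT} C.~Lunardini and I.~Tamborra, JCAP {\bf 1207}, 012 (2012) [arXiv:1205.6292].
\bibitem{Bharadwaj} P.~Bharadwaj, U.~Chattopadhyay, D.~K.~Ghosh and A.~Sarker, arXiv:2606.22898.
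\bibitem{Interp} {\it Interpreting the Diffuse Supernova Neutrino Background Signal: Flux and Spectral Hardness}, arXiv:2612.32422.
\bibitem{deLima} R.~C.~R.~de Lima and P.~M.~Bailer, arXiv:2610.27158.
\bibitem{Suzuki} K.~Suzuki and K.~Takahashi, Phys.\ Rev.\ Research {\bf 2}, 032016 (2020).
\bibitem{Hatomura} T.~Hatomura and G.~Kato, Phys.\ Rev.\ A {\bf 102}, 012216 (2020) [arXiv:2005.03284].
\bibitem{Kato} T.~Kato, J.\ Phys.\ Soc.\ Jpn.\ {\bf 5}, 435 (1950).
\bibitem{Jansen} S.~Jansen, M.-B.~Ruskai and R.~Seiler, J.\ Math.\ Phys.\ {\bf 48}, 102111 (2007).
\bibitem{Dighe} A.~S.~Dighe and A.~Y.~Smirnov, Phys.\ Rev.\ D {\bf 62}, 033007 (2000).
\bibitem{NuFit} I.~Esteban {\it et al.}, JHEP {\bf 12}, 216 (2024).
\bibitem{Fogli06} G.~L.~Fogli, E.~Lisi, A.~Mirizzi and D.~Montanino, JCAP {\bf 0606}, 012 (2006).
\bibitem{Friedland} A.~Friedland and A.~Gruzinov, arXiv:astro-ph/0607244.
\end{thebibliography}
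\end{document}
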